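\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\W}{\mathbb W}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbb U}
\newcommand{\leb}{\mathscr L}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Lipschitz graphs and projection measures]{Lipschitz graphs and projection measures in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~Vittone's Rademacher theorem for intrinsic Lipschitz graphs in Heisenberg groups, for every splitting. A graph of low codimension is also a graph along all nearby horizontal subgroups, and each of them induces a measure on it. We differentiate finitely many of these measures with respect to one another and show that, at almost every point, their densities allow only finitely many blow-ups, all of them planes. The proof uses neither currents nor Rumin's complex, needs no extension or approximation theorem, and does not assume the case of codimension one.
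\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's Theorem, a Lipschitz graph in Euclidean space has a tangent plane almost everywhere. The corresponding statement for intrinsic Lipschitz graphs in Heisenberg groups was proved by D.~Vittone~\cite{V}, through a theory of currents built on Rumin's complex. The purpose of this paper is to deduce the same theorem from the Lebesgue differentiation of measures.

\subsection{Heisenberg groups and intrinsic graphs}
Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be the standard basis of $\R^{2n}$ and let $\omega((x,y),(x',y')):=\langle x,y'\rangle-\langle x',y\rangle$. The Heisenberg group $\H^n$ is $\R^{2n}\times\R$ with the product
\[
(z,t)(z',t'):=\big(z+z',\,t+t'+\tfrac12\omega(z,z')\big).
\]
Left and right translations preserve the Lebesgue measure, and the dilations $\de_\la(z,t):=(\la z,\la^2t)$ are automorphisms. For $Z\in\R^{2n}$ we set $\exp(Z):=(Z,0)$, and we also regard $Z$ as the left-invariant vector field $Zf(p):=\frac{d}{d\la}f(p\exp(\la Z))|_{\la=0}$. We use the distance $\|p^{-1}q\|$, where $\|(z,t)\|:=\max\{|z|,2|t|^{1/2}\}$, and denote its closed balls by $B(p,r)$. Any other homogeneous distance is equivalent to this one and leads to the same notions below.

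A \emph{splitting} $\H^n=\W\V$ consists of two homogeneous (that is, dilation-invariant) Lie subgroups with $\W\cap\V=\{0\}$ and $\W\V=\H^n$. Each point then factors uniquely as $p=p_\W p_\V$. Leaving aside the trivial splittings, in which a factor is $\{0\}$, one factor is \emph{horizontal} and the other is \emph{vertical}~\cite[Remark~3.12]{FSSC07}. A horizontal subgroup is $V\times\{0\}$ for a linear subspace $V\subset\R^{2n}$ on which $\omega$ vanishes; it is Abelian and we identify it with $V$. A vertical subgroup is $W\times\R$ for a linear subspace $W\subset\R^{2n}$; it is normal.

The \emph{intrinsic graph} of $\phi:A\subset\W\to\V$ is $\Gamma=\gr_\phi:=\Phi(A)$, where $\Phi(w):=w\phi(w)$. The map $\phi$ is \emph{intrinsic Lipschitz} if, for some $L>0$,
\begin{equation}\label{eq:cone}
\|(p^{-1}q)_\V\|\le L\,\|(p^{-1}q)_\W\|\qquad\text{for all }p,q\in\Gamma.
\end{equation}
This is the cone condition of B.~Franchi, R.~Serapioni and F.~Serra Cassano~\cite{FSSC06}, written as an inequality. For $p\in\Gamma$ and $\la>0$, the set
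\[
\Gamma_{p,\la}:=\de_\la(p^{-1}\Gamma)
\]
is the graph of a map $\phi_{p,\la}$ and satisfies~\eqref{eq:cone} with the same $L$. When $A$ is open, $\phi$ is \emph{intrinsically differentiable} at $w\in A$ if, for $p=\Phi(w)$, the maps $\phi_{p,\la}$ converge locally uniformly on $\W$, as $\la\to\infty$, to a map whose graph is a homogeneous subgroup.

\subsection{Rademacher's Theorem and earlier proofs}
We prove the following result, which is \cite[Theorem~1.1]{V}. Null sets are those of a Haar measure on $\W$.

\begin{theorem}\label{thm:main}
Let $\H^n=\W\V$ be any splitting and let $A\subset\W$ be open. Every intrinsic Lipschitz map $\phi:A\to\V$ is intrinsically differentiable almost everywhere in $A$.
\end{theorem}

When $\W$ is horizontal, the theorem follows quickly from Pansu's Theorem, see~\cite{AS,AM}. The substantial case is that of a horizontal $\V$, of dimension $k\le n$. For $k=1$ it was settled in~\cite{FSSC11} by means of the structure theorem for sets of finite perimeter~\cite{FSSC01}; a proof in $\H^1$ based on balance laws was given later by L.~Caravenna, E.~Marconi and A.~Pinamonti~\cite{CMP}. For $k\geq2$, the only proof we know of is the one in~\cite{V}, and the Stepanov theorem of~\cite{DPVZ} relies on it. The analogous statement is false in $\H^1\times\R$, see~\cite{JNV}.

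The argument of~\cite{V} extends $\phi$ to $\W$, approximates it by smooth maps, and obtains in the limit a Heisenberg current without boundary. The blow-ups of this current are then analysed using the case $k=1$, a constancy-type theorem, a basis of Rumin's spaces indexed by Young tableaux, a classification of the simple multivectors in a given Rumin class, and the rigidity of maps with two gradients. None of these ingredients is needed here. The external results we use are invariance of domain, the Lebesgue differentiation theorem, and the Euclidean Rademacher theorem and area formula, together with Pansu's Theorem when $\W$ is horizontal. The other theorems of~\cite{V}, which are of independent interest, are not reproved.

\subsection{Sketch of the proof}
Let $\V$ be horizontal. The cone condition survives a small tilt of $\V$, so $\Gamma$ projects injectively onto an open subset of $\W$ along every horizontal subgroup $\V'$ close to $\V$. Pulling back the Lebesgue measure by these projections, we obtain measures $\mu$ (for $\V$) and $\mu'$ (for $\V'$) on $\Gamma$. They are defined without differentiating $\phi$, and they pass to locally uniform limits. Hence, at almost every point, there is a number $c$ such that $\mu'=c\mu$ on \emph{every} blow-up.

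We use this identity for finitely many subgroups $\V'=\{v+Sv:v\in\V\}$, with $S$ linear. By Fubini's Theorem, it makes certain hypersurfaces associated with a blow-up ruled by horizontal lines, and this forces the blow-up to be independent of $t$. The blow-up is then a Euclidean Lipschitz map $u$, and the identity becomes
\[
\det(I-Du\,S)=c .
\]
These equations leave finitely many possibilities for $u$, all linear. Since the set of blow-ups at a point is connected, it has one element.

The general plan is that of~\cite{V}: choose a Lebesgue point of a quantity that is stable under blow-up, prove $t$-invariance, reduce to finitely many planes, and conclude by connectedness. What is new is the use of tilted projections to produce that quantity and to obtain the $t$-invariance. The volume estimates for $\mu$ and the freedom to change $\W$ go back to Franchi and Serapioni~\cite{FS}. The end of the proof of Lemma~\ref{lem:tinv} adapts the proof that sets with constant horizontal normal are vertical half-spaces~\cite{FSSC01}; it is also the familiar argument on crossing characteristics for Burgers' equation. Tilting a graph in order to parametrize it differently is an old device, used for instance for monotone maps after Minty, see~\cite{AA}.

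\subsection{Structure of the paper}
Section~\ref{sec:graphs} deals with blow-ups and changes of splitting. Projection measures are introduced and differentiated in Section~\ref{sec:measures}. In Section~\ref{sec:rigidity} we classify the entire graphs whose projection measures are proportional. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Intrinsic Lipschitz graphs of low codimension}\label{sec:graphs}

In Sections~\ref{sec:graphs}--\ref{sec:rigidity}, $\W=W\times\R$ is vertical and $\V\equiv V$ is horizontal of dimension $k$, with $1\le k\le n$. We fix an open set $A\subset\W$ and a map $\phi:A\to\V$ whose graph $\Gamma$ satisfies~\eqref{eq:cone}.

\subsection{Blow-ups}
Write $\pi(p):=p_\W$. For $\zeta\in W$ and $v\in V$ we have
\begin{equation}\label{eq:components}
\pi(\zeta+v,t)=\big(\zeta,\,t-\tfrac12\omega(\zeta,v)\big),\qquad (\zeta+v,t)_\V=v .
\end{equation}
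Since $\W$ is homogeneous and normal,
\begin{equation}\label{eq:equivariance}
\pi(\de_\la p)=\de_\la\pi(p),\qquad \pi(qp)=q\,\pi(p)\,q_\V^{-1},
\end{equation}
and~\eqref{eq:cone} reads
\begin{equation}\label{eq:lip}
|\phi(w')-\phi(w)|\le L\,\|\phi(w)^{-1}w^{-1}w'\phi(w)\|\qquad\text{for all }w,w'\in A.
\end{equation}
In particular, $\phi$ is continuous. For $p\in\Gamma$, the rescaled map is
\begin{equation}\label{eq:rescaled}
\phi_{p,\la}(w)=\la\big(\phi(p\,(\de_{1/\la}w)\,p_\V^{-1})-p_\V\big).
\end{equation}
Its domain $\de_\la(p^{-1}A\,p_\V)$ contains any given compact subset of $\W$ when $\la$ is large. It satisfies~\eqref{eq:lip} and vanishes at $0$, whence
\begin{equation}\label{eq:growth}
|\phi_{p,\la}(w)|\le L\|w\|.
\end{equation}

\begin{definition}
A \emph{blow-up} of $\phi$ at $p\in\Gamma$ is a locally uniform limit $\psi:\W\to\V$ of maps $\phi_{p,\la_j}$ with $\la_j\to\infty$.
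\end{definition}

\begin{lemma}\label{lem:compact}
Every sequence $\la_j\to\infty$ has a subsequence along which $\phi_{p,\la_j}$ converges to a blow-up. If $\phi_{p,\la_j}\to\psi$, then $\psi(0)=0$, $\psi$ satisfies~\eqref{eq:lip}, and $\gr_\psi$ is the set of limits of convergent sequences $q_j\in\Gamma_{p,\la_j}$.
\end{lemma}

\begin{proof}
The function $(v,w,w')\mapsto\|v^{-1}w^{-1}w'v\|$ is continuous and vanishes for $w=w'$. By~\eqref{eq:lip} and~\eqref{eq:growth}, the maps $\phi_{p,\la}$ are therefore uniformly bounded and equicontinuous on compact sets, and the Arzel\`a--Ascoli Theorem applies. The second assertion follows from locally uniform convergence and the continuity of~\eqref{eq:components}.
\end{proof}

\subsection{Changing the splitting}
Let $K$ be the closure of
\[
\{\de_\la(p^{-1}q):p,q\in\Gamma,\ \la>0\}.
\]
This set is dilation-invariant, and by~\eqref{eq:cone}
\begin{equation}\label{eq:K}
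\|g_\V\|\le L\|g_\W\|\qquad\text{for all }g\in K.
\end{equation}
We call a splitting $\W'\V'$ \emph{admissible} if $\V'$ is horizontal of dimension $k$ and $K\cap\V'\subset\{0\}$. By~\eqref{eq:K}, every splitting with $\V'=\V$ is admissible.

\begin{lemma}\label{lem:change}
Let $\W'\V'$ be admissible. Then $\Gamma$ is the graph of an intrinsic Lipschitz map $\phi':A'\to\V'$ defined on an open set $A'\subset\W'$. If $\phi_{p,\la_j}$ converges to a blow-up $\psi$, then $\phi'_{p,\la_j}$ converges to a blow-up $\psi':\W'\to\V'$ with $\gr_{\psi'}=\gr_\psi$.
\end{lemma}

\begin{proof}
Let $\pi'(g):=g_{\W'}$ be the projection of the new splitting. The continuous function $\|\pi'(g)\|$ is positive on the compact set $K\cap\{\|g\|=1\}$. By homogeneity there is $L'$ such that $\|g_{\V'}\|\le L'\|g_{\W'}\|$ on $K$. If $p,q\in\Gamma$ and $\pi'(p)=\pi'(q)$, then $p^{-1}q\in K\cap\V'$ and so $p=q$. Thus $\Gamma$ is the graph of an intrinsic Lipschitz map $\phi'$ on $A':=\pi'(\Gamma)$.

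The map $\pi'\circ\Phi:A\to\W'$ is continuous and injective, and $\dim\W'=\dim\W$. By invariance of domain (a continuous injective map from an open subset of $\R^d$ to $\R^d$ has open image~\cite[Theorem~2B.3]{Hatcher}), $A'$ is open.

We can now apply Lemma~\ref{lem:compact} to $\phi'$. Every subsequence of $\phi'_{p,\la_j}$ has a further subsequence that converges, and the graph of the limit is $\gr_\psi$, because the description of this graph in Lemma~\ref{lem:compact} does not involve the splitting.
\end{proof}

\section{Projection measures}\label{sec:measures}

Fix a Lebesgue measure $\leb$ on $\W$ and set $m:=2n+2-k$, so that $\leb(\de_\la E)=\la^m\leb(E)$.

\begin{definition}
Let $\Sigma$ be the graph of a continuous map from an open subset of $\W$ to $\V$. Its \emph{projection measure} is the Borel measure on $\H^n$ given by
\[
\mu_\Sigma(E):=\leb(\pi(E\cap\Sigma)).
\]
\end{definition}

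Equivalently, $\mu_\Sigma$ is the push-forward of $\leb$ by the graph map. It is finite on bounded sets. For $q\in\H^n$, the map $w\mapsto qwq_\V^{-1}$ of $\W$ has the form $(\zeta,t)\mapsto(\zeta+\zeta_0,t+\ell(\zeta))$ with $\ell$ affine, so it preserves $\leb$. By~\eqref{eq:equivariance},
\begin{equation}\label{eq:scaling}
\mu_{\Gamma_{p,\la}}(E)=\la^m\mu_\Gamma(p\,\de_{1/\la}E).
\end{equation}

We shall use the following form of the Lebesgue differentiation theorem; see \cite[2.8.17 and \S2.9]{Federer} or \cite[\S3.4]{HKST}.

\begin{theorem}\label{thm:lebesgue}
Let $\mu,\nu$ be Borel measures on $\H^n$ that are finite on bounded sets. Assume that, for $\mu$-a.e.\ $p$,
\[
0<\liminf_{r\to0}r^{-m}\mu(B(p,r))\le\limsup_{r\to0}r^{-m}\mu(B(p,r))<\infty .
\]
Then for $\mu$-a.e.\ $p$ there is $c\in[0,\infty)$ such that the total variation of $\nu-c\mu$ satisfies $|\nu-c\mu|(B(p,r))=o(r^m)$ as $r\to0$.
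\end{theorem}

Indeed, the assumption makes $\mu$ asymptotically doubling, so that Vitali's covering theorem holds for it. The conclusion is valid at each Lebesgue point of $d\nu/d\mu$ where the singular part of $\nu$ has derivative zero.

\begin{proposition}\label{prop:density}
Let $\W\V'$ be an admissible splitting, and denote its projection measures by $\mu'$. For $\mu_\Gamma$-a.e.\ $p\in\Gamma$ there is $c\in[0,\infty)$ such that
\[
\mu'_{\gr_\psi}=c\,\mu_{\gr_\psi}\qquad\text{for every blow-up $\psi$ of $\phi$ at $p$.}
\]
\end{proposition}

\begin{proof}
Let $p\in\Gamma$. By~\eqref{eq:scaling}, $r^{-m}\mu_\Gamma(B(p,r))=\mu_{\Gamma_{p,1/r}}(B(0,1))$. This number is at most $\leb(\pi(B(0,1)))$. For small $r$ it is at least $\leb(\W\cap B(0,\frac1{1+L}))$, because $\|w\,\phi_{p,1/r}(w)\|\le(1+L)\|w\|$ by~\eqref{eq:growth}. So Theorem~\ref{thm:lebesgue} applies to $\mu_\Gamma$ and $\mu'_\Gamma$. Let $p$ and $c$ be as in its conclusion. By~\eqref{eq:scaling}, which holds for $\mu'$ as well,
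\begin{equation}\label{eq:tv}
\lim_{\la\to\infty}\big|\mu'_{\Gamma_{p,\la}}-c\,\mu_{\Gamma_{p,\la}}\big|(B(0,R))=0\qquad\text{for every }R>0.
\end{equation}

Suppose that $\phi_{p,\la_j}\to\psi$ and let $f\in C_c(\H^n)$. Then
\[
\int f\,d\mu_{\Gamma_{p,\la_j}}=\int f(w\,\phi_{p,\la_j}(w))\,d\leb(w)\longrightarrow\int f(w\,\psi(w))\,d\leb(w)=\int f\,d\mu_{\gr_\psi},
\]
since the integrands vanish outside the compact set $\pi(\operatorname{spt}f)$ and converge uniformly on it. By Lemma~\ref{lem:change}, the same holds for $\mu'$. The statement now follows from~\eqref{eq:tv}.
\end{proof}

\section{Rigidity of graphs with proportional projection measures}\label{sec:rigidity}

In this section the splitting is the standard one:
\begin{equation}\label{eq:standard}
V=\Span\{X_1,\dots,X_k\}\equiv\R^k,\qquad W=V^\perp .
\end{equation}
Fix $s\in(0,1)$ with $2L\sqrt s<1$. Let $\mathscr F$ be the finite family of the following linear maps $S:V\to W$, where $i,j\in\{1,\dots,k\}$:
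\[
\begin{array}{lll}
\text{(a)}& Sv=s\,v_iY_i; &\\[2pt]
\text{(b)}& Sv=s\,(v_i+v_j)(Y_i+Y_j), & i<j;\\[2pt]
\text{(c)}& Sv=s\,(v_iY_i+v_jY_j), & i<j;\\[2pt]
\text{(d)}& Sv=s\,v_iZ, & Z\in\{X_l,Y_l:k<l\le n\}.
\end{array}
\]
In each case $\omega(v,Sv')$ is symmetric in $v,v'$ and $\omega(Sv,Sv')=0$. Hence
\[
\V_S:=\{\exp(v+Sv):v\in V\}
\]
is a horizontal subgroup, and $\W\V_S$ is a splitting. We denote its projection onto $\W$ by $\pi_S$ and its projection measures by $\mu^S$. We also allow $S=0$ in this notation, which gives back $\V$, $\pi$ and $\mu$.

\begin{remark}\label{rem:admissible}
The splittings $\W\V_S$ are admissible. Indeed $|Sv|\le2s|v|$, so by~\eqref{eq:components} the point $g=\exp(v+Sv)$ has $\|g_\V\|=|v|$ and $\|g_\W\|\le2\sqrt s\,|v|$. This is compatible with~\eqref{eq:K} only for $v=0$.
\end{remark}

Given real numbers $\mathbf c=(c_S)_{S\in\mathscr F}$, let $\mathscr R(\mathbf c)$ be the set of maps $\psi:\W\to\V$ that vanish at $0$, satisfy~\eqref{eq:lip}, and have the following property. For every $S\in\mathscr F$, the set $\Sigma:=\gr_\psi$ is also the graph of a continuous map $\W\to\V_S$, and
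\begin{equation}\label{eq:proportional}
\mu^S_\Sigma=c_S\,\mu_\Sigma .
\end{equation}

\subsection{Invariance in the vertical direction}

\begin{lemma}\label{lem:tinv}
If $\psi\in\mathscr R(\mathbf c)$, then $\psi(\zeta,t)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Fix $i\in\{1,\dots,k\}$ and let $Sv=sv_iY_i$. The subgroup $\U:=\{v\in\V:v_i=0\}$ is contained in both $\V$ and $\V_S$. We describe the set $H:=\Sigma\,\U$ in two systems of coordinates.

For $R\in\{0,S\}$, the map
\[
\W\times\R^k\ni(w,v)\longmapsto w\exp(v+Rv)\in\H^n
\]
is a diffeomorphism with constant Jacobian, and we normalize $\leb$ so that it preserves measure for both values of $R$. In these coordinates $\Sigma=\{v=\psi^R(w)\}$ for a continuous map $\psi^R:\W\to\R^k$, with $\psi^0=\psi$. As $\V_R$ is Abelian, the field $X_i+RX_i$ is $\partial_{v_i}$, and right multiplication by $\U$ translates the variables $v_j$ with $j\ne i$. Thus $H=\{v_i=\psi^R_i(w)\}$, and $\H^n\setminus H$ has the two connected components $\{v_i<\psi_i^R(w)\}$ and $\{v_i>\psi_i^R(w)\}$.

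Let $\Omega$ be one of these components. For $f\in C^1_c(\H^n)$ set $\bar f(p):=\int_\U f(p\xi)\,d\xi$, with $\bar f=f$ if $k=1$. Integrating first in $v_i$, we find
\[
\int_\Omega(X_i+RX_i)f=\pm\int\bar f\,d\mu^R_\Sigma\qquad\text{for }R\in\{0,S\},
\]
where the sign does not depend on $f$. By~\eqref{eq:proportional}, $\int_\Omega(X_i+sY_i)f=\pm c_S\int_\Omega X_if$. Hence there is $a\in\R$ such that $N:=Y_i+aX_i$ satisfies
\[
\int_\Omega Nf=0\qquad\text{for all }f\in C^1_c(\H^n).
\]
Applying this to the functions $p\mapsto f(p\exp(\la N))$, we see that $\int_\Omega f(p\exp(\la N))\,dp$ does not depend on $\la$. Therefore $\Omega\exp(\la N)=\Omega$ up to null sets. Now $H$ is exactly the set of points near which the characteristic function of $\Omega$ is not a.e.\ constant. It follows that
\[
H\exp(\la N)=H\qquad\text{for all }\la\in\R.
\]

In the coordinates with $R=0$, the group law gives
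\[
(\zeta,t)\exp(v)\exp(\la N)=\big(\zeta+\la Y_i,\ t+\la v_i+\tfrac12a\la^2\big)\exp(v+a\la X_i),
\]
where we used $\omega(\zeta,Y_i)=0$ for $\zeta\in W$. So the invariance of $H$ means that
\begin{equation}\label{eq:parabola}
\psi_i\big(\zeta+\la Y_i,\ t+\la\psi_i(\zeta,t)+\tfrac12a\la^2\big)=\psi_i(\zeta,t)+a\la
\end{equation}
for all $\zeta,t,\la$. If $\psi_i(\zeta,t)\ne\psi_i(\zeta,t')$, we can choose $\la$ with $t+\la\psi_i(\zeta,t)=t'+\la\psi_i(\zeta,t')$. For this $\la$, the left-hand sides of~\eqref{eq:parabola} for $t$ and for $t'$ are equal, while the right-hand sides are not. This is a contradiction.
\end{proof}

\subsection{Linearity and finiteness}

\begin{proposition}\label{prop:rigidity}
The set $\mathscr R(\mathbf c)$ is finite, and the graph of each of its elements is a vertical homogeneous subgroup.
\end{proposition}

\begin{proof}
Let $\psi\in\mathscr R(\mathbf c)$ and $\Psi(w):=w\psi(w)$. By Lemma~\ref{lem:tinv} we can write $\psi(\zeta,t)=u(\zeta)$ with $u:W\to\R^k$. Given $\zeta,\zeta'\in W$, take $w=(\zeta,0)$ and $w'=(\zeta',t')$ in~\eqref{eq:lip}, with $t'$ chosen so that the last coordinate of $\psi(w)^{-1}w^{-1}w'\psi(w)$ vanishes. We obtain $|u(\zeta')-u(\zeta)|\le L|\zeta'-\zeta|$. Thus $u$ is Lipschitz in the Euclidean sense, and $Du$ exists almost everywhere.

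For $S\in\mathscr F$, the map $G:=\pi_S\circ\Psi:\W\to\W$ is injective and is given by
\[
G(\zeta,t)=(\zeta,t)\exp(u(\zeta))\exp\big(-u(\zeta)-Su(\zeta)\big)=\big(\zeta-Su(\zeta),\ t+h(\zeta)\big)
\]
for a locally Lipschitz function $h$. By~\eqref{eq:proportional}, every Borel set $E\subset\W$ satisfies
\[
\leb(G(E))=\mu^S_\Sigma(\Psi(E))=c_S\,\mu_\Sigma(\Psi(E))=c_S\,\leb(E).
\]
The Euclidean area formula $\leb(G(E))=\int_E|\det DG|\,d\leb$ then gives $|\det(I-S\,Du)|=c_S$ almost everywhere. The determinant is positive, because $S\,Du$ has operator norm at most $2sL<1$. Hence
\[
\det(I-Du\,S)=\det(I-S\,Du)=c_S\qquad\text{a.e.\ in }W.
\]

Write $\partial_j$ and $\partial_Z$ for the partial derivatives on $W$ in the directions $Y_j$ ($j\le k$) and $Z$. For the four types of maps $S$, the determinant on the left equals
\[
\begin{array}{ll}
\text{(a)}& 1-s\,\partial_iu_i,\\[2pt]
\text{(b)}& 1-s\,(\partial_i+\partial_j)(u_i+u_j),\\[2pt]
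\text{(c)}& (1-s\,\partial_iu_i)(1-s\,\partial_ju_j)-s^2\,\partial_iu_j\,\partial_ju_i,\\[2pt]
\text{(d)}& 1-s\,\partial_Zu_i .
\end{array}
\]
Consequently, for all $i,j\le k$ and all $Z$ as in (d), the functions
\begin{equation}\label{eq:invariants}
e_{ij}:=\partial_iu_j+\partial_ju_i,\qquad \partial_iu_j\,\partial_ju_i,\qquad \partial_Zu_i
\end{equation}
are a.e.\ equal to constants that depend only on $s$ and $\mathbf c$.

All second distributional derivatives of $u$ now vanish. This is clear for those involving some $\partial_Z$. For the others it follows from the classical identity of linear elasticity
\[
2\,\partial_j\partial_lu_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}.
\]
Since $u(0)=0$, the map $u$ is linear, and $\gr_\psi=\{\zeta+u(\zeta):\zeta\in W\}\times\R$ is a vertical subgroup. Finally, the constants~\eqref{eq:invariants} determine each $\partial_Zu_i$, and they determine $\partial_iu_j$ and $\partial_ju_i$ as the two roots of a quadratic polynomial. This leaves finitely many possibilities for $u$.
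\end{proof}

\begin{remark}
One cannot expect $\mathscr R(\mathbf c)$ to have at most one element. For $k=n$ the matrices $S$ are symmetric, so a matrix $Du$ and its transpose give the same constants $c_S$. This corresponds to the two tangent planes that appear in~\cite{V}.
\end{remark}

\section{Proof of Rademacher's Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove for a trivial splitting. Let $\Gamma=\gr_\phi$ satisfy~\eqref{eq:cone}.

\emph{Step 1: the case of horizontal $\W$.}
We recall the argument of~\cite{AS,AM}. Here $\V$ is normal, so $p\mapsto p_\W$ is a homomorphism onto the Euclidean space $\W$. By~\eqref{eq:cone}, $\|\Phi(w)^{-1}\Phi(w')\|\le(1+L)|w'-w|$. Pansu's Theorem~\cite[Th\'eor\`eme~2]{Pansu} states that, for a Lipschitz map $\Phi$ from an open subset of a Euclidean space to $\H^n$ and for a.e.\ $w$, the maps
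\[
\xi\longmapsto\de_\la\big(\Phi(w)^{-1}\Phi(w+\xi/\la)\big)
\]
converge locally uniformly, as $\la\to\infty$, to a homomorphism that commutes with dilations. The displayed point has $\W$-component $\xi$, so it equals $\xi\,\phi_{p,\la}(\xi)$ with $p=\Phi(w)$. Hence $\phi_{p,\la}$ converges locally uniformly to a map whose graph is the image of that homomorphism, which is a homogeneous subgroup.

From now on $\V$ is horizontal, of dimension $k$.

\emph{Step 2: reduction to the standard splitting.}
Since $\omega$ vanishes on $V$, an orthonormal basis of $V$ extends to a unitary basis of $\R^{2n}\equiv\mathbb C^n$. Unitary maps induce isometric automorphisms of $\H^n$ that commute with dilations, so we may assume that $V$ is as in~\eqref{eq:standard}. The splitting $\W'\V$ with $\W':=V^\perp\times\R$ is admissible. By Lemmas~\ref{lem:compact} and~\ref{lem:change}, $\Gamma=\gr_{\phi'}$ for an intrinsic Lipschitz map $\phi'$ on an open subset of $\W'$, and $\phi$ is intrinsically differentiable at $\pi(p)$ whenever $\phi'$ is so at $\pi'(p)$. Moreover $\pi=\pi\circ\pi'$, and $\pi|_{\W'}:\W'\to\W$ is a diffeomorphism, with inverse $\pi'|_\W$, so it preserves null sets. We may therefore assume~\eqref{eq:standard}.

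\emph{Step 3: there are finitely many blow-ups, all of them planes.}
Choose $s$ and $\mathscr F$ as in Section~\ref{sec:rigidity}. By Remark~\ref{rem:admissible}, Proposition~\ref{prop:density} applies to each of the finitely many splittings $\W\V_S$. Thus, for $\leb$-a.e.\ $\bar w\in A$, there are constants $\mathbf c=(c_S)_{S\in\mathscr F}$ such that the graph of every blow-up of $\phi$ at $p:=\Phi(\bar w)$ satisfies~\eqref{eq:proportional}. Fix such a point. By Lemmas~\ref{lem:compact} and~\ref{lem:change}, all blow-ups at $p$ belong to $\mathscr R(\mathbf c)$. By Proposition~\ref{prop:rigidity}, there are finitely many of them, and their graphs are homogeneous subgroups.

\emph{Step 4: the blow-up is unique.}
Fix $w\in\W$. By~\eqref{eq:rescaled} and~\eqref{eq:growth}, the curve $\la\mapsto\phi_{p,\la}(w)\in\R^k$ is defined, continuous and bounded for large $\la$. Its set of limit points as $\la\to\infty$ is a decreasing intersection of compact connected sets, so it is connected. By Lemma~\ref{lem:compact} this set is
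\[
\{\psi(w):\psi\text{ is a blow-up of $\phi$ at }p\},
\]
which is finite by Step~3. It is therefore a single point. Since $w$ is arbitrary, $\phi$ has exactly one blow-up $\psi$ at $p$, and Lemma~\ref{lem:compact} gives $\phi_{p,\la}\to\psi$ locally uniformly as $\la\to\infty$. As $\gr_\psi$ is a homogeneous subgroup, $\phi$ is intrinsically differentiable at $\bar w$.
\end{proof}

\end{document}
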